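\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Theorem}
\renewcommand{\theMtheorem}{\Alph{Mtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\QS}{Q\Sigma}
\newcommand{\QSt}{\mathrm{QSt}}
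\newcommand{\St}{\mathrm{St}}
\newcommand{\PSS}{\mathrm{PSS}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[On pseudo-rotations of complete intersections]{On Hamiltonian pseudo-rotations of complete intersections in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining the covariant constancy theorem of Seidel--Wilkins with Givental's quantum differential equation, we compute the quantum Steenrod power of the point class of a smooth Fano complete intersection, at any prime that is smaller than the largest defining degree and divides none of the degrees. The answer has no quantum corrections, although the variety is covered by rational curves.

As an application, we prove that a smooth complex projective hypersurface, with its Fubini--Study form, admits a Hamiltonian pseudo-rotation if and only if its degree is at most two. In each codimension, we also exclude pseudo-rotations on complete intersections of all but finitely many multidegrees, in every dimension.
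\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nondegenerate Hamiltonian diffeomorphism of a closed symplectic manifold $M$ has at least $\dim H^*(M,\Q)$ fixed points. We call it a \emph{pseudo-rotation} if all of its iterates are nondegenerate and attain this bound. The simplest examples are generic elements of a torus acting in a Hamiltonian way with isolated fixed points. The method of Anosov--Katok produces others with much richer dynamics~\cite{LRS}. It is an open problem to decide which manifolds carry a pseudo-rotation.

The results closest to the present paper are the following.

\begin{itemize}
\item[1)] The Conley conjecture asserts that every Hamiltonian diffeomorphism has infinitely many periodic points. It holds for rational symplectic manifolds with $c_1|_{\pi_2}=0$~\cite{GG09} and for negative monotone ones~\cite{CGG13,GG12}. The first theorem of this kind is due to Salamon--Zehnder~\cite{SalZeh}. Hence a complete intersection carrying a pseudo-rotation must be Fano.

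\item[2)] In \cite{CGG20}, \c{C}ineli--Ginzburg--G\"urel show, under additional hypotheses, that a pseudo-rotation forces the quantum product to differ from the cup product.

\item[3)] In \cite{CGG22} and \cite{She20,She21}, \c{C}ineli--Ginzburg--G\"urel and Shelukhin prove that a pseudo-rotation of a closed monotone manifold forces the quantum Steenrod square of the point class to differ from the classical square.

\item[4)] In \cite{SW}, Seidel--Wilkins prove that the quantum Steenrod operations of Fukaya and Wilkins~\cite{Fuk,Wil20} commute with the quantum connection. They compute several examples, among them the cubic surface and the intersection of two quadrics in $\PP^5$. The relation between these operations and $p$-curvature was found by Lee~\cite{Lee} and is used in~\cite{Chen}.
\end{itemize}

The results in 2) and 3) extract holomorphic spheres from a pseudo-rotation. A Fano variety is already covered by such spheres, so their existence says nothing about it. To our knowledge, it was not known which Fano hypersurfaces carry pseudo-rotations. Our main goal is to settle this question. Every projective variety below is complex, has positive dimension, and is equipped with the restriction of the Fubini--Study form.

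\begin{Mtheorem}[= Theorem~\ref{thm:hypersurface}]\label{M:hyp}
A smooth hypersurface of degree $d$ in $\PP^{n+1}$ admits a Hamiltonian pseudo-rotation if and only if $d\leq2$.
\end{Mtheorem}

The new cases are those with $n\geq3$ and $3\leq d\leq n+1$. They are instances of a statement in arbitrary codimension. Given a multidegree $(d_1,\dots,d_c)$ with all $d_i\geq2$, we call a prime $p$ \emph{admissible} if
\[
p<\max_i d_i\qquad\text{and}\qquad p\nmid d_1\cdots d_c .
\]

\begin{Mtheorem}[= Theorem~\ref{thm:ci}]\label{M:ci}
A smooth complete intersection whose multidegree has an admissible prime admits no Hamiltonian pseudo-rotation. In each codimension, all but finitely many multidegrees have an admissible prime.
\end{Mtheorem}

The proof rests on the small quantum multiplication by the hyperplane class $h$. For a Fano complete intersection of dimension $n$ and index $r\geq2$, this operator has $r$ simple nonzero eigenvalues and a generalized zero eigenspace. The latter is the factor that obstructs the rationality of the very general cubic fourfold in the theory of Hodge atoms~\cite{KKPY}. We show that modulo an admissible prime the quantum differential operator acquires a first-order factor on each side. The left factor places the point class in the kernel of $h\star(-)$, as on a variety with no rational curves. The right factor removes the quantum corrections from its Steenrod power. The argument also covers $r=1$.

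\begin{Mtheorem}[= Theorem~\ref{thm:steenrod}]\label{M:st}
Let $X$ be a smooth Fano complete intersection of dimension $n\geq2$, and let $p$ be an admissible prime. Then the $p$-th quantum Steenrod power of the point class is classical:
\[
\QSt(\pt)=(-1)^n\,t^{n(p-1)}\,\pt .
\]
\end{Mtheorem}

When the degree of $X$ is odd and larger than one, the prime $2$ is admissible, and Theorem~\ref{M:st} combines directly with the result in 3). Even degrees require that result for odd primes. We prove this extension by following the argument for $p=2$, and claim no originality for the method.

Two limitations should be stated. We do not prove the Conley conjecture for these varieties: a map with finitely many periodic points, but more than the minimal number, is not excluded. We also say nothing about Fano complete intersections of codimension at least two without an admissible prime, such as intersections of quadrics.

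\subsection*{Organization of the paper}
Section~\ref{sec:steenrod} fixes notation and recalls the quantum Steenrod operations. Section~\ref{sec:point} contains the proof of Theorem~\ref{M:st}. Section~\ref{sec:obstruction} establishes the obstruction to pseudo-rotations, which is applied in Section~\ref{sec:examples}. Appendix~\ref{app:pss} contains the gluing argument needed for odd primes.

\section{Quantum Steenrod operations}\label{sec:steenrod}

This section collects known facts. Throughout, $(M,\omega)$ is a closed simply connected symplectic manifold of real dimension $2n$ with torsion-free cohomology. We assume that it is monotone, and write
\[
[\omega]=2\lambda\,c_1(M),\qquad c_1(M)=rh,
\]
with $\lambda>0$, $r\geq1$ and $h\in H^2(M,\Z)$ primitive. The positive generator of $H^{2n}(M,\Z)$ is denoted by $\pt$.

\subsection{The small quantum connection}
Let $q$ have degree $2r$. The small quantum product on $H^*(M,\Z)[q]$ is
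\[
a\star b=\sum_{k\geq0}q^k\,(a\star_kb),
\]
where $\star_0$ is the cup product and $\star_k$ counts spheres of $h$-degree $k$.

\begin{lemma}\label{lem:divisor}
For $k\geq1$ and $a\in H^*(M,\Z)$, the class $h\star_ka$ is divisible by $k$.
\end{lemma}

\begin{proof}
On a monotone manifold the two-point genus-zero Gromov--Witten invariants of integral classes are integers, and the divisor axiom holds~\cite[Sections 7.1 and 7.5]{MS}. Thus $\int_M(h\star_ka)\cup b\in k\Z$ for every integral class $b$. The Poincar\'e pairing is unimodular, so the claim follows.
\end{proof}

Fix a prime $p$, and put $G=\Z/p$ and $\Lambda=H^*(BG,\F_p)$. This ring is generated by a class $\theta$ of degree $1$ and a class $t$ of degree $2$, with $\theta^2=0$ for odd $p$ and $\theta^2=t$ for $p=2$. The \emph{small quantum connection} is the operator
\[
\nabla=t\,q\partial_q+h\star(-).
\]
It acts on $H^*(M,\Z)[q,t]$ and on $H^*(M,\F_p)\otimes\Lambda[q]$, and it satisfies
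\begin{equation}\label{eq:commute}
\nabla\circ q=q\circ(\nabla+t).
\end{equation}

\begin{definition}
The \emph{$p$-curvature} of $\nabla$ is the operator on $H^*(M,\F_p)\otimes\Lambda[q]$ given by
\[
\psi=\prod_{i=0}^{p-1}(\nabla+it)=\nabla^p-t^{p-1}\nabla .
\]
\end{definition}

By \eqref{eq:commute}, $\psi$ is $\Lambda[q]$-linear.

\subsection{The operations}
We only need classes of even degree, for which no signs occur.

\begin{theorem}[Seidel--Wilkins \cite{SW}]\label{thm:SW}
Each homogeneous class $b\in H^{\mathrm{even}}(M,\F_p)[q]$ determines a $\Lambda[q]$-linear endomorphism $\QS_b$ of $H^*(M,\F_p)\otimes\Lambda[q]$, of degree $p\deg b$, with the following properties.
\begin{itemize}
\item[(a)] The map $b\mapsto\QS_b$ is additive, $\QS_{qb}=q^p\,\QS_b$, and $\QS_{b\star b'}=\QS_b\circ\QS_{b'}$.
\item[(b)] Modulo $q$, the operator $\QS_b$ is the cup product with the classical total Steenrod power $\St(b)$. Here $\St(h)=h^p-t^{p-1}h$.
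\item[(c)] Modulo $t$ and $\theta$, the operator $\QS_b$ is the quantum product with $b^{\star p}$.
\item[(d)] The operator $\QS_b$ commutes with $\nabla$.
\end{itemize}
\end{theorem}

The construction of $\QS_b$ is linear in the equivariant class $b^{\otimes p}$, which is additive in $b$ after multiplication by $t$. Since $t$ is not a zero divisor in $\Lambda$, this gives additivity as stated in (a).

\begin{definition}
The \emph{quantum Steenrod power} of $b$ is $\QSt(b)=\QS_b(1)$.
\end{definition}

\subsection{Comparison with the \texorpdfstring{$p$}{p}-curvature}
The next lemma is the elementary part of the relation studied in~\cite{Lee,Chen}. Its proof uses the recursion of~\cite{SW}.

\begin{lemma}\label{lem:pcurv}
For every $m\geq0$ we have $(\QS_h)^m(1)=\psi^m(1)$.
\end{lemma}

\begin{proof}
Write $E=\QS_h-\psi=\sum_kq^kE_k$. By Theorem~\ref{thm:SW}(b), $E_0=0$. Since $E$ commutes with $\nabla$,
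\[
kt\,E_k+[\,h\cup(-),E_k\,]=-\sum_{j<k}[\,h\star_{k-j}(-),E_j\,].
\]
The commutator with $h\cup(-)$ is nilpotent, and multiplication by $kt$ is injective for $0<k<p$. By induction, $E_k=0$ for all $k<p$.

For $k\geq p$, the class $E_k(1)$ has degree $2p-2rk\leq0$, so it involves neither $t$ nor $\theta$. But $E$ vanishes modulo $t$ and $\theta$ by Theorem~\ref{thm:SW}(c). Hence $E(1)=0$, which is the case $m=1$. The general case follows because $\QS_h$ commutes with $\psi$.
\end{proof}

\section{The point class via the quantum differential equation}\label{sec:point}

Let $X\subset\PP^{n+c}$ be a smooth Fano complete intersection of dimension $n\geq2$ and multidegree $(d_1,\dots,d_c)$, and let $p$ be an admissible prime. We write $h$ for the hyperplane class and set
\[
r=n+1-\sum_i(d_i-1),\qquad \delta=\prod_id_i,\qquad D=\prod_id_i^{d_i}.
\]
The variety $X$ is simply connected, its cohomology is torsion-free, and $c_1(X)=rh$. The class $h$ is primitive. For $n\geq3$ this is the Lefschetz theorem, and for $n=2$ the hypotheses leave only the cubic surface, which contains a line. So Section~\ref{sec:steenrod} applies. Moreover $h^n=\delta\,\pt$, and both $\delta$ and $D$ are invertible in $\F_p$.

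\subsection{The ambient cohomology}
Let $A\subset H^*(X,\F_p)$ be the span of the powers of $h$. Since $h^n\neq0$ modulo $p$, we have $A\cong\F_p[h]/(h^{n+1})$.

\begin{lemma}\label{lem:ambient}
The connection $\nabla$ preserves $A[q,t]$.
\end{lemma}

\begin{proof}
By deformation invariance, the class $v=h\star_kh^j$ is fixed by the monodromy of the family of all smooth complete intersections of this multidegree. The rational vanishing cohomology has no invariants, so $v=a\,h^i$ for some $a\in\Q$ and $0\leq i\leq n$. As $v$ is integral, $a\delta=\int_Xv\cup h^{n-i}$ is an integer. Hence $\delta v\in\Z h^i$, and the reduction of $v$ lies in $A$.
\end{proof}

\subsection{Factoring the differential operator}
Consider the polynomial
\[
R(\xi)=\delta\prod_{i=1}^c\prod_{j=1}^{d_i-1}(d_i\xi+jt).
\]
It has degree $n+1-r$ in $\xi$ and leading coefficient $D$.

\begin{theorem}[Givental {\cite[Sections 9 and 10]{Giv}}]\label{thm:givental}
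Put $\nabla'=\nabla$ if $r\geq2$, and $\nabla'=\nabla+d_1!\cdots d_c!\,q$ if $r=1$. Then, in $H^*(X,\Q)[q,t]$,
\[
(\nabla')^{n+1}(1)=q\,R(\nabla')(1).
\]
\end{theorem}

This is the hypergeometric equation of the small $J$-function, written as a relation on the unit. Both sides are integral, so the equality can be reduced modulo $p$. Since $p$ divides $d_1!\cdots d_c!$, the shift in index one disappears. From here on we work in $A[q,t]$, where
\begin{equation}\label{eq:qde}
\nabla^{n+1}(1)=q\,R(\nabla)(1).
\end{equation}

\begin{lemma}\label{lem:factor}
Modulo $p$ we can write $R(\xi)=(\xi+t)S(\xi)$, where
\[
S(\xi)=D\prod_{l=1}^{n-r}(\xi+a_lt),\qquad a_l\in\F_p,\qquad S(0)=0.
\]
\end{lemma}

\begin{proof}
Every $d_i$ is invertible modulo $p$, so $R$ is $D$ times a product of factors $\xi+at$ with $a\in\F_p$. Choose $i$ with $d_i>p$. The factor with $j=p$ is $d_i\xi$, and the factor with $j=d_i-p$ is $d_i(\xi+t)$. These two indices differ, because $d_i\neq2p$.
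\end{proof}

Define
\[
L=\nabla^n-q\,S(\nabla).
\]
By \eqref{eq:commute}, $q\,R(\nabla)=q(\nabla+t)S(\nabla)=\nabla\circ q\,S(\nabla)$. Equation~\eqref{eq:qde} therefore reads
\begin{equation}\label{eq:flat}
\nabla\bigl(L(1)\bigr)=0 .
\end{equation}

\begin{proposition}\label{prop:flat}
In $A[q,t]$ we have $L(1)=h^n$. Consequently,
\[
\nabla(h^n)=0\qquad\text{and}\qquad h^n=h^{\star n}-Dq\,h^{\star(n-r)}.
\]
\end{proposition}

\begin{proof}
Write $L(1)=\sum_{m\geq0}q^mx_m$. Each $x_m\in A[t]$ is homogeneous of degree $2(n-rm)$, and $x_0=h^n$. Suppose that $x_m\neq0$ for some $m\geq1$, and take the least such $m$. The coefficient of $q^m$ in \eqref{eq:flat} is
\[
mt\,x_m+h\cup x_m+h\star_mh^n=0 .
\]
If $p\nmid m$, the first term has larger degree in $t$ than the other two, which is impossible. If $p\mid m$, the first term vanishes, and so does the third, by Lemma~\ref{lem:divisor}. Then $h\cup x_m=0$, so $x_m\in h^n\,\F_p[t]$. This is impossible as well, since $x_m$ has degree less than $2n$.

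Thus $L(1)=h^n$. The first consequence is \eqref{eq:flat}, and the second follows on setting $t=0$.
\end{proof}

\subsection{The Steenrod power of the point class}
It remains to compare $L$ with a polynomial in the $p$-curvature. For $0\leq k\leq p-1$, put
\[
C_k(\xi)=\prod_{i=0}^{k-1}S(\xi+it)\ \prod_{i=k+1}^{p-1}(\xi+it)^n .
\]

\begin{lemma}\label{lem:telescope}
As operators on $A[q,t]$,
\[
\psi^n-Dq^p\psi^{n-r}=\sum_{k=0}^{p-1}q^k\,C_k(\nabla)\circ L .
\]
\end{lemma}

\begin{proof}
For $0\leq k\leq p$, let
\[
T_k(\xi)=\prod_{i=0}^{k-1}S(\xi+it)\ \prod_{i=k+1}^{p}(\xi+it)^n .
\]
For $k\leq p-1$ we have $C_k(\xi)\,\xi^n=T_k(\xi)$, because $\xi+pt=\xi$. Shifting the indices gives $C_k(\xi+t)\,S(\xi)=T_{k+1}(\xi)$. Hence, by \eqref{eq:commute},
\[
q^kC_k(\nabla)\circ L=q^kT_k(\nabla)-q^{k+1}T_{k+1}(\nabla).
\]
The sum over $k$ telescopes to $T_0(\nabla)-q^pT_p(\nabla)$. For every $a\in\F_p$, the product of the operators $\nabla+at+it$ over $i\in\F_p$ equals $\psi$. So $T_0(\nabla)=\psi^n$, and Lemma~\ref{lem:factor} gives $T_p(\nabla)=D^p\psi^{n-r}=D\psi^{n-r}$.
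\end{proof}

\begin{theorem}\label{thm:steenrod}
Let $X$ be a smooth Fano complete intersection of dimension $n\geq2$, and let $p$ be an admissible prime. Then
\[
\QSt(\pt)=(-1)^n\,t^{n(p-1)}\,\pt .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:flat} and Theorem~\ref{thm:SW}(a),
\[
\QS_{h^n}=(\QS_h)^n-Dq^p(\QS_h)^{n-r}.
\]
Evaluate this operator on $1$. Lemmas~\ref{lem:pcurv} and~\ref{lem:telescope}, together with $L(1)=h^n$ and $\nabla(h^n)=0$, give
\[
\QSt(h^n)=\sum_{k=0}^{p-1}q^k\,C_k(\nabla)(h^n)=\sum_{k=0}^{p-1}q^k\,C_k(0)\,h^n .
\]
For $k\geq1$, the product $C_k(0)$ contains the factor $S(0)=0$. By Wilson's theorem,
\[
C_0(0)=\bigl((p-1)!\,t^{p-1}\bigr)^n=(-1)^nt^{n(p-1)}.
\]
Finally, $\QSt$ is $\F_p$-linear, and $h^n=\delta\,\pt$ with $\delta$ invertible.
\end{proof}

\section{Obstructions to pseudo-rotations}\label{sec:obstruction}

We return to a manifold $M$ as in Section~\ref{sec:steenrod} and to an arbitrary prime $p$. For $p=2$, the criterion of this section is due to \c{C}ineli--Ginzburg--G\"urel~\cite{CGG22} and Shelukhin~\cite{She20,She21}.

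\subsection{Floer cohomology}
Let $H$ be a $1$-periodic Hamiltonian whose time-one map $\varphi$ is nondegenerate. We write $H^{(k)}$ for the same function regarded as $k$-periodic, so that $H^{(k)}$ generates $\varphi^k$. The Floer cochain complex $CF(H)$ is the $\F_p$-vector space with basis the capped orbits $\bar x$. It is a free $\F_p[q^{\pm1}]$-module of rank $\#\Fix(\varphi)$. The Piunikhin--Salamon--Schwarz map identifies its cohomology with $H^*(M,\F_p)[q^{\pm1}]$; see~\cite[Chapter 12]{MS}. In particular,
\[
\#\Fix(\varphi)\geq b(M):=\dim H^*(M,\F_p)=\dim H^*(M,\Q),
\]
with equality exactly when the differential vanishes.

A capped orbit has a degree $|\bar x|$, an action $\cA(\bar x)$ and a mean index $\Delta(\bar x)$. We use cohomological conventions. If $H$ is a small Morse function, a critical point has its Morse index as degree and its critical value as action. The differential increases the action. Multiplication by $q$ increases $|\bar x|$ and $\Delta(\bar x)$ by $2r$, and $\cA(\bar x)$ by $2r\lambda$. For a nondegenerate orbit~\cite{SalZeh},
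\begin{equation}\label{eq:index}
\bigl|\,|\bar x|-n-\Delta(\bar x)\,\bigr|<n .
\end{equation}
Both $\cA$ and $\Delta$ are multiplied by $k$ when a capped orbit is iterated $k$ times. Thus the \emph{augmented action}~\cite{GG09}
\[
\widetilde\cA(x)=\cA(\bar x)-\lambda\Delta(\bar x)
\]
does not depend on the capping, and $\widetilde\cA(x^k)=k\,\widetilde\cA(x)$.

\begin{definition}
For a nonzero cochain $z$, let $\cA(z)$ be the least action of a capped orbit occurring in $z$. The \emph{spectral invariant of the point class} is
\[
\mathsf c(H)=\max\{\cA(z)\mid z\in CF^{2n}(H)\text{ is a cocycle representing }\PSS(\pt)\}.
\]
\end{definition}

This number does not depend on the almost complex structure. It is the action of a capped orbit of degree $2n$.

\subsection{The equivariant pair-of-pants product}
The group $G$ acts on loops of period $p$ by shifting time. The following constructions are due to Seidel~\cite{Sei} for $p=2$ and to Shelukhin--Zhao~\cite{SZ} for odd $p$. The monotone setting is treated in~\cite{She22}. Assume that $\varphi$ and $\varphi^p$ are nondegenerate.

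\begin{itemize}
\item[(E1)] The $t$-adic completion $CF_G(H^{(p)})$ of $CF(H^{(p)})\otimes\Lambda$ carries a differential $d_G$, linear over $q$ and $t$. It preserves the decreasing filtration by degree in $\Lambda$. On the associated graded it induces the Floer differential, up to sign.

\item[(E2)] For a cocycle $z\in CF(H)$ of even degree, the equivariant pair-of-pants product of $z^{\otimes p}$ is a cocycle $\cP(z)\in CF_G(H^{(p)})$. Given $\varepsilon>0$, the auxiliary data can be chosen so that every capped orbit occurring in $\cP(z)$ has action at least $p\,\cA(z)-\varepsilon$.
\end{itemize}

The link with Section~\ref{sec:steenrod} is the next statement. For $p=2$ it is due to Wilkins~\cite{Wil23}. A proof for all primes is given in Appendix~\ref{app:pss}.

\begin{proposition}\label{prop:pss}
There is a chain map, linear over $q$ and $t$,
\[
\PSS_G\colon H^*(M,\F_p)[q^{\pm1}]\mathbin{\widehat\otimes}\Lambda\longrightarrow CF_G(H^{(p)}),
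\]
where the source has zero differential, with the following properties.
\begin{itemize}
\item[(a)] It preserves the filtration by degree in $\Lambda$. On the associated graded it is, up to sign, a chain-level $\PSS$ map of $H^{(p)}$.
\item[(b)] If $z\in CF^{2n}(H)$ represents $\PSS(\pt)$, then $\cP(z)$ is cohomologous to $\PSS_G(\QSt(\pt))$.
\end{itemize}
\end{proposition}

\subsection{A criterion at every prime}

\begin{lemma}\label{lem:super}
Suppose that $\QSt(\pt)=\pm t^{n(p-1)}\pt$. If $\varphi^p$ is nondegenerate and has exactly $b(M)$ fixed points, then
\[
\mathsf c(H^{(p)})\geq p\,\mathsf c(H).
\]
\end{lemma}

\begin{proof}
The differential of $CF(H^{(p)})$ vanishes. By Proposition~\ref{prop:pss}(a), the map $\PSS_G$ is then bijective on the associated graded. The filtrations are complete, so $\PSS_G$ is bijective. Since it is a chain map from a complex with zero differential, $d_G=0$.

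Choose a cocycle $z$ representing $\PSS(\pt)$ with $\cA(z)=\mathsf c(H)$. As $d_G=0$, Proposition~\ref{prop:pss}(b) is an equality of cochains:
\[
\cP(z)=\pm t^{n(p-1)}\,\PSS_G(\pt)=\pm t^{n(p-1)}\bigl(z'+\text{terms of positive degree in }\Lambda\bigr).
\]
Here $z'\in CF^{2n}(H^{(p)})$ is the unique cocycle representing $\PSS(\pt)$. Every capped orbit occurring in $z'$ therefore occurs in $\cP(z)$. By (E2),
\[
\mathsf c(H^{(p)})=\cA(z')\geq p\,\mathsf c(H)-\varepsilon .
\]
The spectral invariants do not depend on the auxiliary data, so we may let $\varepsilon$ tend to $0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $\QSt(\pt)=\pm t^{n(p-1)}\pt$ for some prime $p$. Let $\varphi$ be a Hamiltonian diffeomorphism of $M$ such that $\varphi^{p^j}$ is nondegenerate for every $j\geq0$. Then $\varphi^{p^j}$ has more than $b(M)$ fixed points for all large $j$. In particular, $M$ admits no pseudo-rotation.
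\end{theorem}

\begin{proof}
The sets $\Fix(\varphi^{p^j})$ increase with $j$ and have at least $b(M)$ elements. If the conclusion fails, they all equal $\Fix(\varphi)$ and have exactly $b(M)$ elements. By Lemma~\ref{lem:super}, the sequence
\[
s_j=p^{-j}\,\mathsf c(H^{(p^j)})
\]
is then nondecreasing.

For each $j$, the number $\mathsf c(H^{(p^j)})$ is the action of a capped orbit of degree $2n$. By \eqref{eq:index}, its mean index $\Delta_j$ satisfies $0<\Delta_j<2n$. Its underlying loop is the $p^j$-th iterate of a $1$-periodic orbit $x_j$ of $H$. Hence
\[
s_j=\widetilde\cA(x_j)+\lambda\,p^{-j}\Delta_j .
\]
There are finitely many $1$-periodic orbits, so one of them, say $x$, equals $x_j$ for infinitely many $j$. Along these indices, $s_j$ is strictly larger than $\widetilde\cA(x)$ and converges to $\widetilde\cA(x)$. This is impossible for a nondecreasing sequence.
\end{proof}

\section{Examples}\label{sec:examples}

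We first make Section~\ref{sec:point} explicit in two cases, and then prove the main theorems. The matrices below represent $h\star(-)$ in the basis $1,h,\dots,h^n$.

\begin{example}[Cubic threefold]
Here $r=2$, $D=27$, and the prime $2$ is admissible. The matrix and its reduction are
\[
\begin{bmatrix}
0&6q&0&36q^2\\ 1&0&15q&0\\ 0&1&0&6q\\ 0&0&1&0
\end{bmatrix}
\equiv
\begin{bmatrix}
0&0&0&0\\ 1&0&q&0\\ 0&1&0&0\\ 0&0&1&0
\end{bmatrix}
\pmod 2 .
\]
The last column vanishes, in agreement with Proposition~\ref{prop:flat}. For $\psi=\nabla^2+t\nabla$ one finds
\[
\psi(1)=h^2+th,\qquad \psi(h)=h^3+th^2+qh,\qquad \psi(h^2)=th^3+qh^2,\qquad\psi(h^3)=0 .
\]
It follows that $\psi^3(1)=t^3h^3+q^2(h^2+th)$, and so
\[
\QSt(h^3)=\psi^3(1)-q^2\psi(1)=t^3h^3 .
\]
\end{example}

\begin{example}[Quartic fivefold]
Here $r=3$ and $D=256$. The only admissible prime is $3$, so the criterion for odd primes is needed. The matrix of $c_1\star(-)=3h\star(-)$ is displayed in \cite[Section 5]{BGKM}. Dividing it by $3$ gives
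\[
\begin{bmatrix}
0&0&24q&0&0&576q^2\\
1&0&0&104q&0&0\\
0&1&0&0&104q&0\\
0&0&1&0&0&24q\\
0&0&0&1&0&0\\
0&0&0&0&1&0
\end{bmatrix}.
\]
Modulo $3$ the last column vanishes, and $h^{\star5}=h^5+qh^2$. Thus $h^5=h^{\star5}-Dq\,h^{\star2}$, as Proposition~\ref{prop:flat} predicts.
\end{example}

\begin{example}[Complete intersections with an admissible prime]
Every multidegree consisting of odd numbers larger than one has the admissible prime $2$. In codimension two, the only multidegrees with no admissible prime are $(2,2)$, $(2,3)$, $(3,4)$ and $(5,6)$.
\end{example}

\begin{theorem}\label{thm:ci}
A smooth complete intersection whose multidegree has an admissible prime admits no Hamiltonian pseudo-rotation. In each codimension, all but finitely many multidegrees have an admissible prime.
\end{theorem}

\begin{proof}
Let $X$ be such a complete intersection, of dimension $n$. Then $c_1(X)=rh$ with $r=n+1-\sum_i(d_i-1)$, and the symplectic class is a positive multiple of $h$.

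Suppose that $r\leq0$. Then $X$ is either rational with $c_1|_{\pi_2(X)}=0$, or negative monotone. By \cite{GG09} in the first case and \cite{GG12} in the second, every Hamiltonian diffeomorphism of $X$ has infinitely many periodic points. So none is a pseudo-rotation.

Suppose that $r\geq1$. Some $d_i$ is at least $3$, so $n\geq2$. The first assertion now follows from Theorems~\ref{thm:steenrod} and~\ref{thm:criterion}.

For the second assertion, let $d=\max_id_i$. If there is no admissible prime, the product of all primes smaller than $d$ divides $d_1\cdots d_c$, which is at most $d^c$. By Chebyshev's estimate this product grows exponentially in $d$. Hence $d$ is bounded in terms of $c$.
\end{proof}

\begin{example}[Hypersurfaces]
For a hypersurface of degree $d\geq3$, any prime divisor of $d-1$ is admissible. In codimension one we therefore get a complete answer.
\end{example}

\begin{theorem}\label{thm:hypersurface}
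A smooth hypersurface of degree $d$ in $\PP^{n+1}$ admits a Hamiltonian pseudo-rotation if and only if $d\leq2$.
\end{theorem}

\begin{proof}
For $d\geq3$, apply Theorem~\ref{thm:ci}. Let $d\leq2$. Smooth hypersurfaces of the same degree are symplectomorphic by Moser's argument, so we may take $X=\PP^n$ or $X=\{\sum x_i^2=0\}$. A maximal torus $T$ of $U(n+1)$, respectively of $SO(n+2)$, acts on $X$ in a Hamiltonian way. It has $\chi(X)=\dim H^*(X,\Q)$ fixed points, and its weights at these points are nonzero.

Choose $\varphi\in T$ generating a dense subgroup. Since $T$ is connected, every iterate $\varphi^k$ with $k\geq1$ also generates a dense subgroup. So $\varphi^k$ has the same fixed points as $T$, and no nontrivial character of $T$ takes the value $1$ on it. Thus $\varphi$ is a pseudo-rotation.
\end{proof}

\begin{remark}
Shelukhin's theorem~\cite{She21} covers a wider class of pseudo-rotations over $\F_2$, whose fixed points may be degenerate. By Theorem~\ref{thm:steenrod} with $p=2$, a Fano complete intersection of odd degree larger than one admits none of these either.
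\end{remark}

\appendix

\section{On the equivariant PSS map}\label{app:pss}

In this appendix we prove Proposition~\ref{prop:pss}. The argument is that of Wilkins~\cite{Wil23}, carried out in the Morse model of $BG$ used in~\cite{SZ}.

\subsection{Moduli spaces}
Let $G$ act on $S^\infty\subset\C^\infty$ through the powers of $\zeta=e^{2\pi i/p}$. As in~\cite{SZ}, fix a $G$-invariant Morse--Smale pair on $S^\infty$ whose critical points of each index $i$ form one $G$-orbit, and whose gradient flow is compatible with the shift of coordinates. Modulo $p$, the Morse complex of the quotient has zero differential and is identified with $\Lambda$. We write $e_i$ for its generator of degree $i$. The shift corresponds to multiplication by $t$.

The differential $d_G$ counts pairs $(w,u)$ modulo $G$ and translation. Here $w\colon\R\to S^\infty$ is a gradient trajectory, and $u$ solves the Floer equation of $H^{(p)}$ for the almost complex structures $J_{w(s)}$ of a $G$-equivariant, shift-invariant family.

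More generally, let $\Sigma$ be a punctured sphere on which $G$ acts by rotations, with one output end at a fixed point. We use perturbation data on $\Sigma$ that depend equivariantly on a parametrized trajectory $w$. Far out on the output end they equal $(H^{(p)},J_{w(s)})$, and on a compact part of $\Sigma$ they depend only on $w(0)$. We count rigid pairs $(w,u)$ modulo $G$.

Two facts apply to all the moduli spaces below. First, $G$ acts freely on the trajectories $w$, so generic equivariant data are regular. Second, by monotonicity the index bounds the energy, and sphere bubbling has codimension at least two. The spaces of dimension zero are therefore finite. Those of dimension one are compactified by broken Floer or gradient trajectories, and by the endpoints of any auxiliary parameter. Orientations are those of~\cite{SZ}. The $p$ inputs permuted by $G$ will have even degree, so permuting them introduces no sign.

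\subsection{The map}
Fix a Morse--Smale pair on $M$ with a single local maximum $m$, which represents $\pt$. Take $\Sigma=\PP^1\setminus\{0\}$, with the output end at $0$. For a critical point $a\in M$, the coefficient of $\bar y\otimes e_i$ in the image of $a\otimes e_j$ counts the rigid pairs $(w,u)$ with the following properties:
\begin{itemize}
\item the trajectory $w$ joins a critical point of index $j$, on the input side, to one of index $i$;
\item the map $u$ is asymptotic to $\bar y$, in the homology class given by the capping;
\item the point $u(\infty)$ is joined to $a$ by a half-infinite gradient trajectory.
\end{itemize}
The ends of the one-dimensional spaces come from breaking on the output end, from breaking of the trajectory in $M$, and from breaking of $w$ on the input side. The last kind contributes the Morse differential of $BG$, which is zero modulo $p$. So we have a chain map. It is $t$-linear if the data are shift-invariant. Choosing Morse cocycles that represent a basis of $H^*(M,\F_p)$, we obtain $\PSS_G$.

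A trajectory $w$ exists only if $i\geq j$. If $i=j$ it is constant, and the count is the ordinary $\PSS$ map. This proves Proposition~\ref{prop:pss}(a).

\subsection{Two degenerations}
Keep the surface $\Sigma$, remove the condition at $\infty$, and take $j=0$. Fix $\rho>0$, and require that
\[
u(\rho\zeta^k)=m\qquad\text{for }k=0,\dots,p-1 .
\]
These conditions are $G$-invariant. By the same boundary analysis, the count defines a cocycle $\Phi\in CF_G(H^{(p)})$. A one-parameter family of equivariant data changes $\Phi$ by a coboundary. We use two such families.

First, insert a cylinder of length $\ell$ carrying the Floer data of $H$ around each of the $p$ marked points. The same $\ell$ is used at all of them, so the family is equivariant. As $\ell\to\infty$, the surface splits into the pair of pants with $p$ inputs and $p$ planes. The data on the planes can be taken equal to each other and independent of $w$. Each plane then contributes the same cocycle $z_0$ representing $\PSS(\pt)$. Hence $\Phi$ is cohomologous to $\cP(z_0)$. The class of $z^{\otimes p}$ in $H^*(G,CF(H)^{\otimes p})$ depends only on the class of $z$. So $\Phi$ is cohomologous to $\cP(z)$ for every representative $z$.

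Second, let $\rho\to\infty$. The marked points move onto a sphere attached to $\Sigma$ at $\infty$. The node is fixed by $G$, which acts on its two branches by inverse characters, so this degeneration is equivariant. On the sphere we use the perturbation data that define $\QSt$ in~\cite{SW}, at the parameter $w(0)$. Now separate the two branches by a gradient segment in $M$ of length $\ell$, and at the same time evaluate the data on the sphere at $w(\ell)$. For $\ell=0$ this is the nodal problem.

As $\ell\to\infty$, the segment breaks at a critical point $a\in M$, and $w$ breaks at a critical point of some index $j$. In the part containing the sphere, the parameter ranges over the $j$-dimensional cell of that critical point. Its count is the coefficient of $a\otimes e_j$ in a Morse cocycle representing $\QSt(\pt)$. The part containing $\Sigma$ computes the image of $a\otimes e_j$ under the chain map above. Hence $\Phi$ is cohomologous to $\PSS_G(\QSt(\pt))$. This proves Proposition~\ref{prop:pss}(b). \qed

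\end{document}
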